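\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\frk}[1]{\mathfrak{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\msfv}{\mathbf{MS4_S}}

\title[The translation theorem for MS4-algebras]{A short proof of the translation theorem for varieties of MS4-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezhanishvili and Meadors assigned to each variety $\bb{V}$ of $\msf{S5}_2$-algebras a semisimple variety $T(\bb{V})$ of $\msf{MS4}$-algebras of depth at most 2, and proved that $\bb{V}$ is locally finite iff $T(\bb{V})$ is. Their argument lifts correct partitions of descriptive frames. We give a short proof of the same theorem, for the same translation, that uses no correct partitions. We write the translation of an algebra as an algebra of pairs, and observe that its operations never lead out of the subalgebra generated by the coordinates. Apart from the J\'onsson--Tarski representation, which enters through the definition of $T$, only basic modal logic and universal algebra are needed.
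\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Segerberg \cite{Seg71} and Maksimova \cite{Mak75}, depth alone decides whether a variety of $\msf{S4}$-algebras is locally finite. This ceases to be so once a quantifier is added. The algebras of monadic $\msf{S4}$, or $\msf{MS4}$-algebras, go back to Fischer Servi \cite{FS77}. Those of depth 1 are the diagonal-free cylindric algebras of dimension two. They form a variety that is not locally finite \cite[Thm.~2.1.11]{HMT71}, although each of its proper subvarieties is \cite{Bez02}.

Bezhanishvili and Meadors \cite{BM23} showed that the problem becomes much harder in depth 2. Let $\bb{S5}_2$ be the variety of Boolean algebras with two unrelated $\msf{S5}$-operators, for whose subvarieties no axiomatic criterion of local finiteness is known. The main theorem of \cite{BM23} provides a translation $T$ from subvarieties of $\bb{S5}_2$ to subvarieties of $\msfv[2]$, the largest semisimple variety of $\msf{MS4}$-algebras of depth at most 2, such that $\bb{V}$ is locally finite iff $T(\bb{V})$ is. Meadors \cite{Mea24} later adapted the translation to depth 3 in the presence of the Barcan axiom.

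The proof in \cite[Sec.~6]{BM23}, which is the only one known to us, takes place on dual frames. After checking that the translation of a descriptive frame is descriptive, it represents subalgebras by correct partitions. It then shows that a correct partition lifts to a correct partition of the translated frame, that translation commutes with the resulting quotients, and that a suitable lifted partition refines the partition of a given finitely generated subalgebra \cite[Lems.~6.10, 6.12, 6.13]{BM23}.

We show that all these steps can be omitted. The elements of $T(\frk{A})$ are pairs $(a,b)$ of elements of $\frk{A}$, and each coordinate of $\lozenge(a,b)$ or $\exists(a,b)$ is one of
\[
0, \qquad 1, \qquad \exists_1 a, \qquad \exists_2(a \vee b).
\]
Hence the pairs with coordinates in a subalgebra of $\frk{A}$ form a subalgebra of $T(\frk{A})$. This observation replaces the lifting of partitions. The full proof of the theorem (Theorem~\ref{thm:main}) is in Section~\ref{sec:translation}. It uses no result of \cite{BM23}, and the classical criterion of Mal'cev on which it rests is proved in Section~\ref{sec:lf}.

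The simplification is the only thing we claim as new. The translation, the use of Mal'cev's criterion, and the passage from $n$ to $2n$ or $n+1$ generators are all from \cite{BM23}. In particular, our proof that $T$ reflects local finiteness is the relativization argument of \cite[Lem.~6.11, Thm.~6.14]{BM23} written in coordinates; Shapirovsky \cite[Sec.~3]{Sha22} likewise passes to subframes at the cost of one generator. The observation above is related to the known fact that adding a universal modality preserves local tabularity (see \cite[Sec.~2]{SS24}). In Section~\ref{sec:conclusion} we show that the same argument also covers depth 3 with the Barcan axiom.

\section{Preliminaries}\label{sec:prelim}

An \emph{$\msf{S4}$-operator} on a Boolean algebra $B$ is a map $\lozenge : B \to B$ that preserves finite joins (including $0$) and satisfies $a \leq \lozenge a = \lozenge\lozenge a$. Its dual is $\square = {-}\lozenge{-}$. It is an \emph{$\msf{S5}$-operator} if also $\lozenge\square a \leq \square a$.

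\begin{definition}\
\begin{enumerate}
\item The variety $\bb{S5}_2$ consists of the algebras $(B,\exists_1,\exists_2)$ in which $\exists_1$ and $\exists_2$ are $\msf{S5}$-operators.
\item \cite{FS77} The variety $\bb{MS4}$ consists of the algebras $(B,\lozenge,\exists)$ in which $\lozenge$ is an $\msf{S4}$-operator, $\exists$ is an $\msf{S5}$-operator, and $\exists\lozenge a \leq \lozenge\exists a$.
\item \cite{BM23} Put $\blacklozenge = \lozenge\exists$ and $\blacksquare = {-}\blacklozenge{-}$. The subvariety $\msfv$ of $\bb{MS4}$ is defined by $\blacklozenge\blacksquare a \leq \blacksquare a$. Its subvariety $\msfv[n]$ is defined by $P_n = 1$, where
\[
P_1 = \lozenge\square q_1 \to \square q_1, \qquad
P_{n+1} = \lozenge(\square q_{n+1} \wedge \neg P_n) \to \square q_{n+1}.
\]
\end{enumerate}
\end{definition}

We need two textbook facts. First, if $R$ is a quasi-order on a set, then $U \mapsto R^{-1}(U)$ is an $\msf{S4}$-operator on its powerset, and an $\msf{S5}$-operator if $R$ is an equivalence relation. This operator satisfies $P_n = 1$ if $R$ has \emph{depth at most $n$}, meaning that there is no chain $y_0 R y_1 R \cdots R y_n$ in which $y_{i+1} R y_i$ fails for every $i<n$ (see \cite[Sec.~3.5]{CZ97}).

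Second, by the J\'onsson--Tarski representation (\cite{JT51}; see \cite[Ch.~5]{BRV01}), each $\frk{A} = (B,\exists_1,\exists_2)$ in $\bb{S5}_2$ has a \emph{dual frame} $(X,E_1,E_2)$, where $X$ is the Stone space of $B$ and $E_1,E_2$ are equivalence relations. We identify $B$ with the algebra of clopen subsets of $X$, so that $\exists_i a = E_i(a)$. Then
\[
B_0 = \{ b \in B : \exists_2 b = b \}
\]
is the Boolean subalgebra of those clopen sets that are unions of $E_2$-classes.

\section{Local finiteness}\label{sec:lf}

A variety is \emph{locally finite} if its finitely generated members are finite or, equivalently, if its free algebra on $n$ generators is finite for each $n<\omega$. We write $HSP(\mca{K})$ for the variety generated by a class $\mca{K}$. By Birkhoff's subdirect representation theorem, every variety $\bb{V}$ is generated by the class $\bb{V}_{\mathrm{SI}}$ of its subdirectly irreducible members (see \cite[Ch.~II]{BS81}).

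\begin{definition}
For a class $\mca{K}$ of algebras and $n<\omega$, let $s_{\mca{K}}(n) \in \omega \cup \{\infty\}$ be the supremum of the sizes of the subalgebras generated by $n$-tuples in members of $\mca{K}$.
\end{definition}

The following criterion is \cite[Sec.~14, Thm.~3]{Mal73}. We recall its proof.

\begin{theorem}[Mal'cev]\label{thm:malcev}
Let $\mca{K}$ be a class of algebras of a finite signature. Then $HSP(\mca{K})$ is locally finite iff $s_{\mca{K}}(n)$ is finite for all $n$.
\end{theorem}

\begin{proof}
Let $F$ be the free algebra of $HSP(\mca{K})$ on $n$ generators. It maps onto every $n$-generated algebra of this variety, so $s_{\mca{K}}(n) \leq |F|$.

Conversely, let $s_{\mca{K}}(n)$ be finite. Up to isomorphism, there are then only finitely many pairs $(C,\bar c)$ in which $C$ is the subalgebra generated by an $n$-tuple $\bar c$ in a member of $\mca{K}$. List them as $(C_1,\bar c_1),\dots,(C_r,\bar c_r)$. Two $n$-ary terms that agree at each $\bar c_j$ agree throughout $\mca{K}$, and hence in $F$. Thus, $|F| \leq |C_1| \cdots |C_r|$ is finite.
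\end{proof}

\section{Translating \texorpdfstring{$\bb{S5}_2$ to $\msfv[2]$}{S5\_2 to MS4\_S[2]} in coordinates}\label{sec:translation}

In this section we recall the translation, compute its operations, and deduce the theorem. Throughout, $\frk{A} = (B,\exists_1,\exists_2)$ is an $\msf{S5}_2$-algebra with dual frame $(X,E_1,E_2)$.

\begin{construction}[{\cite[Sec.~6]{BM23}}]\label{con:T}
Let $\mca{L} = X/E_2$ with the quotient topology, and let $\pi : X \to \mca{L}$ be the quotient map. On the disjoint union $X \cup \mca{L}$, put
\[
R = E_1 \cup (X \times \mca{L}) \cup (\mca{L} \times \mca{L}),
\]
and let $E$ be the equivalence relation whose classes are the sets $\alpha \cup \{\alpha\}$ for $\alpha \in \mca{L}$. Then $T(\frk{A})$ is the Boolean algebra of clopen subsets of $X \cup \mca{L}$ with the operations $\lozenge U = R^{-1}(U)$ and $\exists U = E(U)$. For a variety $\bb{V} \subseteq \bb{S5}_2$, put
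\[
T(\bb{V}) = HSP(\{ T(\frk{A}) : \frk{A} \in \bb{V}_{\mathrm{SI}} \}).
\]
\end{construction}

The next lemma shows in particular that $\lozenge$ and $\exists$ send clopen sets to clopen sets.

\begin{lemma}\label{lem:pairs}
As a Boolean algebra, $T(\frk{A})$ is $B \times B_0$, where $(a,b)$ stands for the set $a \cup \pi[b]$. Its operators are
\begin{equation}\label{eq:ops}
\lozenge(a,b) =
\begin{cases}
(\exists_1 a, 0) & \text{if } b = 0,\\
(1,1) & \text{if } b \neq 0,
\end{cases}
\qquad
\exists(a,b) = \bigl(\exists_2(a \vee b),\, \exists_2(a \vee b)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of the quotient topology, $b \mapsto \pi[b]$ is an isomorphism from $B_0$ onto the algebra of clopen subsets of $\mca{L}$. This gives the first claim. If $b=0$, then $R^{-1}(a) = E_1(a)$. If $b \neq 0$, then $\pi[b]$ contains a point of $\mca{L}$, and every point is $R$-related to it. Finally, the $E$-class $\alpha \cup \{\alpha\}$ meets $a \cup \pi[b]$ iff $\alpha$ meets $a \cup b$, that is, iff $\alpha \subseteq \exists_2(a \vee b)$.
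\end{proof}

\begin{lemma}\label{lem:member}
$T(\frk{A}) \in \msfv[2]$.
\end{lemma}

\begin{proof}
The relation $R$ is a quasi-order, and its irreversible arrows all go from $X$ to $\mca{L}$, so it has depth at most 2. Hence $\lozenge$ is an $\msf{S4}$-operator satisfying $P_2=1$. Since $E$ is an equivalence relation, $\exists$ is an $\msf{S5}$-operator. By \eqref{eq:ops}, $\lozenge\exists u = 1$ for all $u \neq 0$. This gives $\exists\lozenge u \leq \lozenge\exists u$. It also shows that $\blacksquare u \in \{0,1\}$, so $\blacklozenge\blacksquare u = \blacksquare u$.
\end{proof}

From here on we use only the formulas \eqref{eq:ops}. We put $d = (1,0) \in T(\frk{A})$.

\begin{lemma}\label{lem:sub}\
\begin{enumerate}
\item If $C$ is a subalgebra of $\frk{A}$, then $\{ (a,b) \in T(\frk{A}) : a,b \in C \}$ is a subalgebra of $T(\frk{A})$.
\item If $D$ is a subalgebra of $T(\frk{A})$ containing $d$, then $\{ a \in B : (a,0) \in D \}$ is a subalgebra of $\frk{A}$.
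\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Boolean operations act coordinatewise. Each coordinate of $\lozenge(a,b)$ or $\exists(a,b)$ is $0$, $1$, $\exists_1 a$, or $\exists_2(a \vee b)$, and these lie in $C$ when $a$ and $b$ do.

(2) The set contains $1$, and it is closed under the operations of $\frk{A}$ because
\begin{align*}
(a \vee a',0) &= (a,0) \vee (a',0), & (\exists_1 a,0) &= \lozenge(a,0),\\
(-a,0) &= d \wedge -(a,0), & (\exists_2 a,0) &= d \wedge \exists(a,0). \qedhere
\end{align*}
\end{proof}

We can now prove \cite[Thm.~6.14]{BM23}.

\begin{theorem}\label{thm:main}
For every variety $\bb{V} \subseteq \bb{S5}_2$, we have $T(\bb{V}) \subseteq \msfv[2]$, and $\bb{V}$ is locally finite iff $T(\bb{V})$ is locally finite.
\end{theorem}

\begin{proof}
The inclusion follows from Lemma~\ref{lem:member}. The classes $\mca{K} = \bb{V}_{\mathrm{SI}}$ and $\mca{K}' = \{ T(\frk{A}) : \frk{A} \in \mca{K} \}$ generate $\bb{V}$ and $T(\bb{V})$, respectively. By Theorem~\ref{thm:malcev}, it is enough to show that
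\[
s_{\mca{K}'}(n) \leq s_{\mca{K}}(2n)^2
\qquad\text{and}\qquad
s_{\mca{K}}(n) \leq s_{\mca{K}'}(n+1).
\]
Let $\frk{A} \in \mca{K}$. Given $n$ elements of $T(\frk{A})$, let $C$ be the subalgebra of $\frk{A}$ generated by their $2n$ coordinates. By Lemma~\ref{lem:sub}(1), the subalgebra generated by the given elements is contained in $C \times C$. This proves the first inequality.

Given $a_1,\dots,a_n \in \frk{A}$, let $D$ be the subalgebra of $T(\frk{A})$ generated by $d$ and $(a_1,0),\dots,(a_n,0)$. By Lemma~\ref{lem:sub}(2), the injection $a \mapsto (a,0)$ sends the subalgebra generated by $a_1,\dots,a_n$ into $D$. This proves the second.
\end{proof}

\begin{remark}
Subdirect irreducibility was used only to know that $\mca{K}$ generates $\bb{V}$. So the theorem holds with any generating class in place of $\bb{V}_{\mathrm{SI}}$, although the translated variety depends on this choice. For example, the two-element $\msf{S5}_2$-algebra $\bb{2}$ generates the same variety as $\bb{2} \times \bb{2}$. The inequality $\lozenge u \leq \exists u$ holds in $T(\bb{2})$, but fails in $T(\bb{2} \times \bb{2})$ at $u = (0,e)$ for an atom $e$.
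\end{remark}

\section{Conclusion and future work}\label{sec:conclusion}

The argument depends on two features of $T(\frk{A})$. The case distinction in \eqref{eq:ops} only selects among terms of $\frk{A}$, and one parameter suffices to recover the operations of $\frk{A}$. Other constructions share these features. As an illustration, we reprove the result of Meadors \cite{Mea24} that $\bb{S5}_2$ has such a translation into $\msf{MS4}$-algebras of depth at most 3 satisfying the Barcan axiom $\lozenge\exists u \leq \exists\lozenge u$.

\begin{example}
In Construction~\ref{con:T}, adjoin a second copy of $\mca{L}$. Let each new point be $R$-related to all points, and put the copy of $\alpha$ in the $E$-class of $\alpha$. Now $R$ is a quasi-order of depth at most 3. As in Lemma~\ref{lem:pairs}, the clopen sets are the triples $(a,b,c) \in B \times B_0 \times B_0$, where $c$ records the new points. We have $\exists(a,b,c) = (e,e,e)$ with $e = \exists_2(a \vee b \vee c)$, and
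\[
\lozenge(a,b,c) =
\begin{cases}
(0,0,0) & \text{if } a=b=c=0,\\
(\exists_1 a,0,1) & \text{if } b=0 \text{ and } a \vee c \neq 0,\\
(1,1,1) & \text{if } b \neq 0.
\end{cases}
\]
Thus, $\lozenge\exists u = 1 = \exists\lozenge u$ for all $u \neq 0$, so the algebra lies in $\msfv[3]$ and satisfies the Barcan axiom. Lemma~\ref{lem:sub}(1) holds for triples for the same reason as for pairs. Lemma~\ref{lem:sub}(2) holds with $d=(1,0,0)$ and $(a,0,0)$ in place of $(a,0)$; the only change is that $(\exists_1 a,0,0) = d \wedge \lozenge(a,0,0)$. The proof of Theorem~\ref{thm:main} then applies with $s_{\mca{K}}(3n)^3$ in place of $s_{\mca{K}}(2n)^2$.
\end{example}

Our proof does not bear on the converse question raised in \cite[Sec.~7]{BM23}, whether a criterion of local finiteness for subvarieties of $\bb{S5}_2$ would give one for subvarieties of $\bb{MS4}$. It would be interesting to know whether some translation in that direction also admits a description in coordinates.

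\begin{thebibliography}{HMT71}

\bibitem[Bez02]{Bez02}
N.~Bezhanishvili, \emph{Varieties of two-dimensional cylindric algebras. Part~I: Diagonal-free case}, Algebra Universalis \textbf{48} (2002), 11--42.

\bibitem[BM23]{BM23}
G.~Bezhanishvili and C.~Meadors, \emph{Local finiteness in varieties of MS4-algebras}, J. Symbolic Logic; arXiv:2312.16754 (2023). Statement numbers refer to the arXiv version.

\bibitem[BRV01]{BRV01}
P.~Blackburn, M.~de Rijke, and Y.~Venema, \emph{Modal Logic}, Cambridge University Press, 2001.

\bibitem[BS81]{BS81}
S.~Burris and H.~P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem[CZ97]{CZ97}
A.~Chagrov and M.~Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem[FS77]{FS77}
G.~Fischer Servi, \emph{On modal logic with an intuitionistic base}, Studia Logica \textbf{36} (1977), 141--149.

\bibitem[HMT71]{HMT71}
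L.~Henkin, J.~D. Monk, and A.~Tarski, \emph{Cylindric Algebras, Part~I}, North-Holland, 1971.

\bibitem[JT51]{JT51}
B.~J\'onsson and A.~Tarski, \emph{Boolean algebras with operators. Part~I}, Amer. J. Math. \textbf{73} (1951), 891--939.

\bibitem[Mak75]{Mak75}
L.~L. Maksimova, \emph{Modal logics of finite slices}, Algebra i Logika \textbf{14} (1975), 304--319.

\bibitem[Mal73]{Mal73}
A.~I. Mal'cev, \emph{Algebraic Systems}, Springer, 1973.

\bibitem[Mea24]{Mea24}
C.~Meadors, \emph{Local tabularity in MS4 with Casari's axiom}, arXiv:2412.01026 (2024).

\bibitem[Seg71]{Seg71}
K.~Segerberg, \emph{An Essay in Classical Modal Logic}, Filosofiska Studier 13, Uppsala, 1971.

\bibitem[Sha22]{Sha22}
I.~B. Shapirovsky, \emph{Sufficient conditions for local tabularity of a polymodal logic}, arXiv:2212.07213 (2022).

\bibitem[SS24]{SS24}
I.~B. Shapirovsky and V.~V. Sliusarev, \emph{Locally tabular products of modal logics}, arXiv:2404.01670 (2024).

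\end{thebibliography}

\end{document}
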